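\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\D{\mathcal D}

\title{An $L^2$ regularity result for Kolmogorov equations and\\
weak uniqueness for critical SPDEs with continuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of weak existence and uniqueness in law for
$$
dX_t=AX_t\,dt+(-A)^{1/2}F(X_t)\,dt+dW_t,\qquad X_0=x\in H,
$$
where $A$ is self-adjoint and negative definite on a separable Hilbert space $H$,
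$A^{-1}$ has finite trace, $W$ is a cylindrical Wiener process, and $F:H\to H$ is
continuous with at most linear growth. This is the main theorem of Priola
(Ann.\ Probab.\ 49, 2021). Its original proof relied on a sup-norm gradient estimate
that turned out to be false, and the subsequent correction recovered the theorem only
for locally H\"older continuous $F$. We use instead an elementary gradient estimate in
$L^2$ of the occupation measure of the Ornstein--Uhlenbeck process, and we show that for
small drifts every solution has a square integrable density with respect to this
measure. A single truncation then gives the general case. Uniqueness needs no growth
condition.
\end{abstract}

\section{Introduction}

This note is concerned with the critical stochastic evolution equation
\begin{equation}\label{sde}
dX_t=AX_t\,dt+(-A)^{1/2}F(X_t)\,dt+dW_t,\qquad X_0=x\in H,
\end{equation}
driven by a cylindrical Wiener process $W$ on a real separable Hilbert space $H$.
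The operator $A$ is self-adjoint and negative definite with inverse of trace class
(Hypothesis \ref{hyp} in Section 1.1). On the nonlinearity we require only that
\begin{equation}\label{lin}
F:H\to H \text{ is continuous and } |F(y)|\le C_F(1+|y|),\quad y\in H,
\end{equation}
for a constant $C_F$. Solutions are understood in the mild sense,
\begin{equation}\label{mild}
X_t=e^{tA}X_0+\int_0^t(-A)^{1/2}e^{(t-s)A}F(X_s)\,ds+\int_0^te^{(t-s)A}\,dW_s,
\qquad t\ge0 .
\end{equation}
Our aim is a simple proof of the following statement, which is Theorem 1 of Priola
\cite{P21}.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and \eqref{lin}, and let $x\in H$. Then \eqref{sde} has a
weak mild solution, and all its weak mild solutions have the same law on
$C([0,\infty);H)$.
\end{theorem}

The theorem applies to equations of Burgers and Cahn--Hilliard type with merely
continuous nonlinearities (Section 2). Its uniqueness part holds for every continuous
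$F$ (Section 7).

Da Prato \cite{D03} treated \eqref{sde} for $F$ with small H\"older norm. The proof of
Theorem \ref{main} in \cite{P21} was based on the bound
$\sup|(-A)^{1/2}Dv|\le C\sup|f|$ for the solution of $\lambda v-Lv=f$, where $L$ is the
Ornstein--Uhlenbeck operator of the linear equation. As reported in the correction
\cite{P22}, the proof of this bound contains an error, and Dolera and Priola \cite{DP}
showed that the bound itself fails in general. In \cite{P22} the theorem is proved for
locally H\"older continuous $F$, by means of Schauder estimates, a localization principle
and stopped martingale problems, and the case \eqref{lin} is left as an open problem.
With $(-A)^{\beta}$, $\beta<1/2$, in place of $(-A)^{1/2}$, no H\"older condition is
needed; see \cite{P22} and \cite{BOS}. We know of no earlier complete proof of
Theorem \ref{main}.

We replace the sup-norm bound by an $L^2$ bound. Let $Z$ be the solution of \eqref{sde}
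with $F=0$, let $(P_t)$ be its semigroup, and put
$u(s,\cdot)=\int_s^\delta P_{t-s}f(t,\cdot)\,dt$. We prove that
\begin{equation}\label{intro}
\E\int_0^\delta|K_\delta^{-1}(-A)^{1/2}Du(s,Z_s)|^2ds\le\E\int_0^\delta f(t,Z_t)^2dt,
\qquad K_\delta=\sqrt2\,\arccos(e^{\delta A}).
\end{equation}
Estimates of this kind for the invariant Gaussian measure are classical (see
\cite[Chapter 10]{DZ02} and \cite{CG}). Here it matters that \eqref{intro} holds for every
starting point. It also matters that $\|K_\delta\|\le\pi/\sqrt2$ and that $K_\delta\to0$
strongly as $\delta\to0$.

Estimate \eqref{intro} is proved in Section 3. In Section 4 we construct solutions by an
Euler scheme, started at an arbitrary stopping time. In Section 5 we prove uniqueness when
$|K_\delta F|\le1/2$, using \eqref{intro} twice: first to show that the occupation
measure of any solution has an $L^2$ density with respect to that of $Z$, and then to show
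that two such densities coincide. Section 6 removes the smallness condition. Indeed a
continuous $F$ maps a path on $[0,T]$ onto a compact set, and on a compact set $K_\delta$
is uniformly small for small $\delta$. We need no Schauder theory, no regularization of $F$,
no covering of $H$ and no results on martingale problems.

\begin{remark}
Several ideas are borrowed. Bounding an occupation measure by absorbing a constant known
beforehand to be finite, passing from marginals to laws, and localizing are the steps of
the finite-dimensional method of Stroock and Varadhan \cite[Chapters 6 and 7]{SV}.
Integrating in time one mode at a time, with the kernel \eqref{kappa} and the constant
$\pi/\sqrt2$, is the idea behind \cite[Lemma 6]{P21}. The first step in Section 3 is a
coordinatewise form of the semigroup proof of the reverse Poincar\'e inequality
\cite[Section 4.7]{BGL}. Time marginals, rather than path laws, are compared with those of
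the linear equation in \cite{MRS}. Weak existence is not new: it is proved in \cite{P21}
by the compactness method of \cite{GG}, of which Section 4 is a variant. Stopped solutions
are continued with a truncated drift also in \cite{BOS}.
\end{remark}

\subsection{Notations and preliminaries}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $H$.

\begin{hypothesis}\label{hyp}
The operator $A:D(A)\subset H\to H$ is self-adjoint,
$\langle Ay,y\rangle\le-\omega|y|^2$ on $D(A)$ for some $\omega>0$, and $A^{-1}$ is of
trace class.
\end{hypothesis}

Thus $H$ has an orthonormal basis $(e_k)$ with $Ae_k=-\lambda_ke_k$,
$0<\lambda_1\le\lambda_2\le\cdots$ and $\sum_k\lambda_k^{-1}<\infty$. (We take $H$
infinite-dimensional; otherwise all sums are finite and nothing else changes.) We set
$y^{(k)}=\langle y,e_k\rangle$ and $B=(-A)^{1/2}$, and note that
$\|Be^{tA}\|\le t^{-1/2}$. The projection onto the span of $e_1,\dots,e_n$ is $\pi_n$,
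the gradient is $D$, and the derivative along $e_k$ is $D_k$.

A cylindrical Wiener process on a filtered probability space
$(\Omega,\F,(\F_t),\P)$ is an adapted sequence $W=(W^{(k)})$ of independent real Wiener
processes whose increments after time $s$ are independent of $\F_s$, for every $s$.
We regard it as a continuous process in $\R^{\N}$. Filtrations are augmented in the usual
way. Besides textbook facts, we use one result from the literature: under Hypothesis
\ref{hyp}, the process $W_A(t)=\int_0^te^{(t-s)A}dW_s$ has a version with continuous paths
in $H$ \cite{IMMTZ}.

Let $F:H\to H$ be continuous, or Borel and bounded. A \emph{weak mild solution with drift
$F$} is a continuous adapted $H$-valued process $X$, on some filtered probability space
carrying a cylindrical Wiener process $W$, which satisfies \eqref{mild} almost surely.
We call it simply a \emph{solution}, and we allow $X_0$ to be random. By variation of
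constants in each coordinate, \eqref{mild} is equivalent to
\begin{equation}\label{coord}
X^{(k)}_t=X^{(k)}_0+\int_0^t\big(-\lambda_kX^{(k)}_s+\sqrt{\lambda_k}\,F^{(k)}(X_s)\big)ds
+W^{(k)}_t,\qquad k\ge1,\ t\ge0 .
\end{equation}

Given $\delta>0$, let $\C_n$ be the space of bounded continuous functions
$f:[0,\delta]\times H\to\R$ with $f(t,y)=f(t,\pi_ny)$. Let $\D_n\subset\C_n$ consist of the
functions $\tilde f(t,y^{(1)},\dots,y^{(n)})$ with $\tilde f\in C_b^\infty(\R^{1+n})$,
and let $\D=\bigcup_n\D_n$. We write $f_t=f(t,\cdot)$. By mollification, each element of
$\C_n$ is a bounded pointwise limit of elements of $\D_n$. Each bounded continuous $f$ is
the bounded pointwise limit of $f(t,\pi_ny)$. Hence $\D$ is dense in $L^2(\eta)$ for every
finite Borel measure $\eta$ on $[0,\delta]\times H$. We write $\eta(f)=\int f\,d\eta$.

\subsection{The Ornstein--Uhlenbeck semigroup}

Let $P_t\varphi(y)=\E\,\varphi(e^{tA}y+W_A(t))$. If $\varphi$ is a $C_b^\infty$ function
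of the first $n$ coordinates, then so is $P_t\varphi$, because $A$ is diagonal. Moreover
\begin{equation}\label{comm}
D_kP_t\varphi=e^{-\lambda_kt}P_tD_k\varphi,\qquad
\partial_tP_t\varphi=\sum_{k\le n}\big(\tfrac12D_k^2-\lambda_ky^{(k)}D_k\big)P_t\varphi .
\end{equation}
Let $X$ be a solution with drift $F$. By \eqref{coord} and \eqref{comm}, the
$n$-dimensional It\^o formula for $s\mapsto P_{t-s}\varphi(X_s)$ reads
\begin{equation}\label{ito}
\varphi(X_t)=P_t\varphi(X_0)+\int_0^t\langle BDP_{t-s}\varphi(X_s),F(X_s)\rangle\,ds
+\sum_{k\le n}\int_0^tD_kP_{t-s}\varphi(X_s)\,dW^{(k)}_s .
\end{equation}
The integrands of the stochastic integrals are bounded.

For $t,\delta>0$ we define
\begin{equation}\label{kappa}
\kappa_k(t)=\Big(\int_0^te^{2\lambda_kr}dr\Big)^{-1/2},\qquad
\theta_k(\delta)=\sqrt{\lambda_k}\int_0^\delta\kappa_k(t)\,dt
=\sqrt2\,\arccos(e^{-\lambda_k\delta}),
\end{equation}
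and $K_\delta e_k=\theta_k(\delta)e_k$. Since
$0<\theta_1(\delta)\le\theta_k(\delta)\le\pi/\sqrt2$, the self-adjoint operator $K_\delta$
is bounded and has a bounded inverse. As $\delta\to0$ we have $\theta_k(\delta)\to0$ for each $k$.
So the uniformly bounded operators $K_\delta$ tend to $0$ strongly, and therefore
\begin{equation}\label{compact}
\lim_{\delta\to0}\ \sup_{y\in S}|K_\delta y|=0\qquad\text{for every compact set } S\subset H .
\end{equation}

\section{Examples}

We recall two equations from \cite{P21}; they play no role in the proofs. Let $h:\R\to\R$
be continuous with at most linear growth. Then $y\mapsto h\circ y$ is continuous, with at
most linear growth, on $L^2$ of a bounded domain.

\emph{Burgers type equations.} Consider $dv=(\partial_\xi^2v+\partial_\xi h(v))\,dt+dW$ in
$H=L^2(0,\pi)$ with Dirichlet conditions. Here $\lambda_k=k^2$ and
$$
F^{(k)}(y)=-\sqrt{2/\pi}\int_0^\pi h(y(\xi))\cos(k\xi)\,d\xi ,
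$$
so \eqref{lin} follows from Bessel's inequality.

\emph{Cahn--Hilliard type equations.} Consider $dv=(-\Delta^2v+\Delta h(v))\,dt+dW$, where
$\Delta$ is the Neumann Laplacian on $(0,\pi)^3$ and $H$ is the space of $L^2$ functions of
mean zero. The eigenvalues of $-A=\Delta^2$ are $|k|^4$, with $k\ne0$ a triple of nonnegative
integers, and their reciprocals are summable. Here $B=-\Delta$, and $F(y)$ is the
orthogonal projection of $-h\circ y$ onto $H$.

By Theorem \ref{main}, both equations are weakly well posed for every initial datum in $H$.

\section{An $L^2$ regularity result}

Fix $\delta>0$. Let $Z_t=e^{tA}Z_0+W_A(t)$, where $Z_0$ is $\F_0$-measurable and has an
arbitrary law. Its occupation measure $\mu$ on $[0,\delta]\times H$ is given by
\begin{equation}\label{mu}
\mu(f)=\E\int_0^\delta f(t,Z_t)\,dt .
\end{equation}
We denote by $\|\cdot\|_\mu$ the $L^2(\mu)$ norm of real or $H$-valued functions.
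For $f\in\D_n$ we set
\begin{equation}\label{gamma}
u(s,y)=\int_s^\delta P_{t-s}f_t(y)\,dt,\qquad \Gamma f=K_\delta^{-1}BDu .
\end{equation}
By \eqref{comm}, $\Gamma f$ is bounded and continuous, takes values in $\pi_nH$ and depends
only on $(s,\pi_ny)$. In particular $|\Gamma f|\in\C_n$.

\begin{theorem}\label{reg}
For every $f\in\D$ we have $\|\Gamma f\|_\mu\le\|f\|_\mu$.
\end{theorem}

\begin{proof}
Let $f\in\D_n$. For $k\le n$ and $0\le s\le t\le\delta$ put
$$
a_k(s,t)=\|D_kP_{t-s}f_t(Z_s)\|_{L^2(\Omega)},\qquad c_k(t)^2=\int_0^ta_k(r,t)^2dr .
$$
\emph{I Step. We bound $a_k$ by $c_k$.} By \eqref{comm} and the Markov property,
$$
e^{\lambda_k(t-s)}D_kP_{t-s}f_t(Z_s)=\E[D_kf_t(Z_t)\,|\,\F_s].
$$
The $L^2(\Omega)$ norm of the right-hand side is nondecreasing in $s$. This means that
$a_k(r,t)\ge e^{\lambda_k(r-s)}a_k(s,t)$ for $s\le r\le t$. Squaring and integrating over
$r\in[s,t]$ we obtain
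\begin{equation}\label{ak}
a_k(s,t)\le\kappa_k(t-s)\,c_k(t),\qquad s<t .
\end{equation}
\emph{II Step. We integrate in time and then sum over $k$.} By \eqref{ak} and Minkowski's
inequality,
$$
\|D_ku(s,Z_s)\|_{L^2(\Omega)}\le\int_s^\delta\kappa_k(t-s)\,c_k(t)\,dt .
$$
Young's convolution inequality and \eqref{kappa} give
$\|D_ku\|_\mu\le\lambda_k^{-1/2}\theta_k(\delta)\|c_k\|_{L^2(0,\delta)}$.
On the other hand, \eqref{ito} with $F=0$ and the It\^o isometry show that
$\sum_{k\le n}c_k(t)^2\le\E f_t(Z_t)^2$. Therefore
\[
\|\Gamma f\|_\mu^2=\sum_{k\le n}\frac{\lambda_k}{\theta_k(\delta)^2}\|D_ku\|_\mu^2
\le\int_0^\delta\sum_{k\le n}c_k(t)^2dt\le\|f\|_\mu^2 .\qedhere
\]
\end{proof}

\section{Proof of weak existence in Theorem \ref{main}}

The existence part of Theorem \ref{main} is the case $G=F$, $X\equiv x$, $\tau=0$ of the
next lemma. The general case will be used in Section 6.

\begin{lemma}\label{exist}
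Let $G:H\to H$ be continuous with at most linear growth. On a filtered probability space with
a cylindrical Wiener process $W$, let $\tau$ be a stopping time, and let $X$ be a continuous
adapted process with $X_0=x$ which satisfies \eqref{coord}, with $G$ in place of $F$, for
$t\le\tau$. Then there is a solution $Y$ with drift $G$ and $Y_0=x$, possibly on another
space, such that
\begin{equation}\label{close}
|\E\,\Phi(Y)-\E\,\Phi(X)|\le\P(\tau<T)
\end{equation}
for all $T>0$ and all continuous $\Phi:C([0,T];H)\to[0,1]$.
\end{lemma}

\begin{proof}
\emph{I Step. Compactness.} For a locally bounded Borel function $b:[0,\infty)\to H$ let
$Qb(t)=\int_0^tBe^{(t-s)A}b_s\,ds$. The Cauchy--Schwarz inequality in each coordinate gives
\begin{equation}\label{energy}
|Qb(t)|^2\le\frac12\int_0^t|b_s|^2ds .
\end{equation}
For $R,T>0$ the set $\{Qb:\sup_{s\le T}|b_s|\le R\}$ is relatively compact in $C([0,T];H)$.
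Indeed, for fixed $n$ the functions $\pi_nQb$ are uniformly bounded and uniformly
Lipschitz, while
$$
\sup_{t\le T}|Qb(t)-\pi_nQb(t)|\le R\int_0^T\sup_{k>n}\sqrt{\lambda_k}\,e^{-\lambda_ks}\,ds .
$$
The last integrand is at most $s^{-1/2}$ and tends to $0$ as $n\to\infty$, so the integral
tends to $0$.

\smallskip\noindent
\emph{II Step. An Euler scheme after time $\tau$.} Let $Z_t=e^{tA}x+W_A(t)$. For $j\ge1$
write $[s]_j=\lfloor js\rfloor/j$ and define, successively on the intervals
$[i/j,(i+1)/j]$,
$$
Y^j=Z+Qb^j,\qquad
b^j_s=\begin{cases}G(X_s),& s<\tau,\\ G(Y^j_{[s]_j}),& s\ge\tau.\end{cases}
$$
The process $Y^j$ is continuous and adapted, and $Y^j=X$ up to time $\tau$. In particular
$b^j_s$ always equals either $G(Y^j_s)$ or $G(Y^j_{[s]_j})$. The linear growth of $G$,
\eqref{energy} and Gronwall's lemma, applied to $t\mapsto\sup_{s\le t}|b^j_s|^2$, give
$$
\sup_{s\le T}|b^j_s|\le C_T\big(1+\sup_{s\le T}|Z_s|\big),
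$$
where $C_T$ is deterministic and independent of $j$. Together with the first step, this has
two consequences. First, the laws of $(Y^j,W)$ are tight on $C([0,\infty);H\times\R^\N)$.
Second, almost surely the sequence of paths $(Y^j)$ is relatively compact in $C([0,T];H)$.
Then so is $(G(Y^j))$, which is therefore equicontinuous, and we get
\begin{equation}\label{defect}
\sup_{s\le T}|b^j_s-G(Y^j_s)|\to0\quad\text{a.s., for every }T>0 .
\end{equation}
\emph{III Step. Passage to the limit.} Let $(Y,\widetilde W)$ be a limit in law of a
subsequence of $(Y^j,W)$. For every $s$, the process $W_{s+\cdot}-W_s$ is independent of
$(Y^j_t,W_t)_{t\le s}$, and independence is preserved by convergence in law. So
$\widetilde W$ is a cylindrical Wiener process for the filtration generated by
$(Y,\widetilde W)$. For fixed $k$ and $t$ the functional
$$
\Psi(y,w)=y^{(k)}_t-x^{(k)}+\int_0^t\big(\lambda_ky^{(k)}_s-\sqrt{\lambda_k}\,G^{(k)}(y_s)\big)ds
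-w^{(k)}_t
$$
is continuous on the path space. By \eqref{defect},
$\Psi(Y^j,W)=\sqrt{\lambda_k}\int_0^t\langle b^j_s-G(Y^j_s),e_k\rangle ds\to0$ a.s.
Hence $\Psi(Y,\widetilde W)=0$ a.s., and by continuity of paths $Y$ is a solution with
drift $G$ starting at $x$. Finally, \eqref{close} holds for each $Y^j$, because $Y^j=X$ on
$[0,T]$ when $\tau\ge T$, and so it holds for $Y$.
\end{proof}

\section{Proof of weak uniqueness when $|K_\delta F|\le1/2$}

\begin{proposition}\label{small}
Let $F:H\to H$ be Borel, and suppose that $\sup_{y\in H}|K_\delta F(y)|\le1/2$ for some
$\delta>0$. Then two solutions $X$ and $X'$ with drift $F$ and the same initial law have the
same law on $C([0,\infty);H)$.
\end{proposition}

\begin{proof}
Note that $F$ is bounded, since $K_\delta^{-1}$ is. Define $\mu$ by \eqref{mu} with
$Z_0=X_0$; it depends only on the initial law. Let
$\nu(f)=\E\int_0^\delta f(t,X_t)\,dt$, and define $\nu'$ in the same way from $X'$.
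For $f\in\D$, take expectations in \eqref{ito} with $\varphi=f_t$ and integrate over
$t\in[0,\delta]$. Since $\E P_tf_t(X_0)=\E f_t(Z_t)$ and
$\langle BDu,F\rangle=\langle\Gamma f,K_\delta F\rangle$, Fubini's theorem yields
\begin{equation}\label{basic}
\nu(f)=\mu(f)+\nu\big(\langle\Gamma f,K_\delta F\rangle\big),\qquad f\in\D .
\end{equation}
The same identity holds for $\nu'$.

\smallskip\noindent
\emph{I Step. The measure $\nu$ has a density in $L^2(\mu)$.} Let $N_n$ be the least
constant such that
$$
|\nu(f)|\le N_n\|f\|_\mu\qquad\text{for all } f\in\C_n .
$$
We first check that such a constant exists. The process $g_s=B\pi_nF(X_s)$ is bounded by a
constant $c=c(n)$. Let
$$
M=\exp\Big(-\sum_{k\le n}\int_0^\delta g^{(k)}_sdW^{(k)}_s-\frac12\int_0^\delta|g_s|^2ds\Big),
$$
so that $\E[M\,|\,\F_0]=1$ and $\E M^{-1}\le e^{c^2\delta}$. By \eqref{coord} and Girsanov's
theorem, under $M\cdot\P$ the process $\pi_nX$ has, on $[0,\delta]$, the law that $\pi_nZ$ has
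under $\P$. For $f\in\C_n$ and $t\le\delta$ it follows that
$$
|\E f_t(X_t)|^2\le\E[M^{-1}]\;\E[Mf_t(X_t)^2]\le e^{c^2\delta}\,\E f_t(Z_t)^2 .
$$
Thus $N_n<\infty$.

Now let $f\in\D_n$. As $|\Gamma f|\in\C_n$ and $\mu$ has mass $\delta$, identity
\eqref{basic} and Theorem \ref{reg} give
$$
|\nu(f)|\le\sqrt\delta\,\|f\|_\mu+\tfrac12\,\nu(|\Gamma f|)
\le\sqrt\delta\,\|f\|_\mu+\tfrac12N_n\|\Gamma f\|_\mu
\le\big(\sqrt\delta+\tfrac12N_n\big)\|f\|_\mu .
$$
By dominated convergence the resulting inequality extends to $f\in\C_n$. Hence
$N_n\le\sqrt\delta+\frac12N_n$, that is, $N_n\le2\sqrt\delta$ for every $n$.
Since $\D$ is dense in $L^2(\mu+\nu)$, we conclude that
$|\nu(f)|\le2\sqrt\delta\,\|f\|_\mu$ for all bounded Borel $f$. Therefore $\nu=\rho\,\mu$
with $\rho\in L^2(\mu)$. Likewise $\nu'=\rho'\mu$ with $\rho'\in L^2(\mu)$.

\smallskip\noindent
\emph{II Step. The marginals agree on $[0,\delta]$.} Subtracting the identities
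\eqref{basic} for $\nu$ and $\nu'$ and using Theorem \ref{reg} again, we find
$$
\big|\mu\big(f(\rho-\rho')\big)\big|
=\big|\mu\big(\langle\Gamma f,K_\delta F\rangle(\rho-\rho')\big)\big|
\le\tfrac12\|f\|_\mu\|\rho-\rho'\|_\mu,\qquad f\in\D .
$$
As $\D$ is dense in $L^2(\mu)$, this says that
$\|\rho-\rho'\|_\mu\le\frac12\|\rho-\rho'\|_\mu$. So $\nu=\nu'$. For bounded continuous
$\varphi$, the continuous functions $t\mapsto\E\varphi(X_t)$ and $t\mapsto\E\varphi(X'_t)$
then agree almost everywhere on $[0,\delta]$, hence everywhere on it.

\smallskip\noindent
\emph{III Step. The laws agree.} Let $0=t_0<t_1<\cdots$ with $t_{l+1}-t_l\le\delta$. We show
by induction on $l$ that $(X_{t_0},\dots,X_{t_l})$ and $(X'_{t_0},\dots,X'_{t_l})$ have the
same law. The case $l=0$ is our assumption. Suppose the claim holds for $l$, and take a Borel
set $S\subset H^{l+1}$ to which the common law gives positive mass. Condition $X$ on the event
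$\{(X_{t_0},\dots,X_{t_l})\in S\}\in\F_{t_l}$, and $X'$ on the corresponding event. Under the
conditional probability, $W_{t_l+\cdot}-W_{t_l}$ is a cylindrical Wiener process for
$(\F_{t_l+t})_{t\ge0}$, so by \eqref{coord} the process $X_{t_l+\cdot}$ is a solution with
drift $F$. The same is true of $X'_{t_l+\cdot}$, and by the induction hypothesis these two
solutions have the same initial law. By the second step, $X_{t_{l+1}}$ and $X'_{t_{l+1}}$
have the same conditional law. This proves the claim for $l+1$. Any finite set of times is
contained in such a sequence $(t_l)$, so all finite-dimensional distributions agree.
\end{proof}

\section{Proof of weak uniqueness in Theorem \ref{main}}

Let $X$ and $X'$ be solutions of \eqref{sde} starting at $x$. For $\delta>0$ define
$$
F_\delta(y)=\frac{F(y)}{\max\{1,\,2|K_\delta F(y)|\}},\qquad
\tau_\delta=\inf\{t\ge0:\ |K_\delta F(X_t)|\ge1/2\},
$$
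and define $\tau'_\delta$ in the same way from $X'$. The map $F_\delta$ is continuous and
satisfies $|K_\delta F_\delta|\le1/2$, so it is also bounded. Moreover
$F_\delta(X_s)=F(X_s)$ for $s<\tau_\delta$. We may therefore apply Lemma \ref{exist} with
$G=F_\delta$, once to $(X,\tau_\delta)$ and once to $(X',\tau'_\delta)$. The two solutions
with drift $F_\delta$ obtained in this way have the same law, by Proposition \ref{small}.
Hence \eqref{close} gives
\begin{equation}\label{final}
|\E\,\Phi(X)-\E\,\Phi(X')|\le\P(\tau_\delta<T)+\P(\tau'_\delta<T)
\end{equation}
for all $T>0$ and all continuous $\Phi:C([0,T];H)\to[0,1]$, each term being computed on its
own probability space.

Since $F$ and the paths of $X$ are continuous, the set $\{F(X_t):t\le T\}$ is almost surely
compact. By \eqref{compact}, $\sup_{t\le T}|K_\delta F(X_t)|\to0$ almost surely as
$\delta\to0$, and so $\P(\tau_\delta<T)\to0$. The same holds for $X'$. Letting $\delta\to0$ in
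\eqref{final} we see that $X$ and $X'$ have the same law on $C([0,T];H)$ for every $T$,
and thus on $C([0,\infty);H)$. The proof of Theorem \ref{main} is complete. \qed

\section{An extension to arbitrary continuous functions $F:H\to H$}

The growth condition in \eqref{lin} was not used in Section 6, where Lemma \ref{exist} is
applied only to the bounded drifts $F_\delta$. We have therefore proved the following result.
It contains the extension stated in \cite[Section 7]{P21}, where $F$ is also required to be
bounded on bounded sets.

\begin{theorem}
Assume Hypothesis \ref{hyp}, and let $F:H\to H$ be continuous. Then for each $x\in H$ any
two weak mild solutions of \eqref{sde} have the same law on $C([0,\infty);H)$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BOS} F. Bertacco, C. Orrieri and L. Scarpa,
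Weak uniqueness by noise for singular stochastic PDEs, arXiv:2308.01642.

\bibitem{CG} A. Chojnowska-Michalik and B. Goldys,
Generalized Ornstein--Uhlenbeck semigroups: Littlewood--Paley--Stein inequalities and the
P. A. Meyer equivalence of norms, \emph{J. Funct. Anal.} 182 (2001), 243--279.

\bibitem{D03} G. Da Prato,
A new regularity result for Ornstein--Uhlenbeck generators and applications,
\emph{J. Evol. Equ.} 3 (2003), 485--498.

\bibitem{DZ02} G. Da Prato and J. Zabczyk,
\emph{Second Order Partial Differential Equations in Hilbert Spaces},
Cambridge University Press, 2002.

\bibitem{DP} E. Dolera and E. Priola,
A counterexample to $L^\infty$-gradient type estimates for Ornstein--Uhlenbeck operators,
arXiv:2210.06347.

\bibitem{GG} D. Gatarek and B. Goldys,
On weak solutions of stochastic equations in Hilbert spaces,
\emph{Stochastics Stochastics Rep.} 46 (1994), 41--51.

\bibitem{IMMTZ} I. Iscoe, M. B. Marcus, D. McDonald, M. Talagrand and J. Zinn,
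Continuity of $l^2$-valued Ornstein--Uhlenbeck processes,
\emph{Ann. Probab.} 18 (1990), 68--84.

\bibitem{MRS} J. C. Mattingly, M. Romito and L. Su,
The Gaussian structure of the singular stochastic Burgers equation, arXiv:2104.07492.

\bibitem{P21} E. Priola,
An optimal regularity result for Kolmogorov equations and weak uniqueness for some critical
SPDEs, \emph{Ann. Probab.} 49 (2021), 1310--1346; arXiv:1911.11032.

\bibitem{P22} E. Priola,
Correction to ``An optimal regularity result for Kolmogorov equations and weak uniqueness for
some critical SPDEs'', arXiv:2210.07096.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan,
\emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
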